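\documentclass[oneside,12pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheo}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\En}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Rop}{\mathcal R}
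\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The least energy of a Yang--Mills field]{The least energy of a
Yang--Mills field on projective spaces and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constant in the $L^2$ gap theorem for Yang--Mills
connections on $\C P^m$ for $m\geq25$, on $\HH P^m$ for $m\geq75$, and on the
Grassmannians of $p$-planes, $p\geq2$, in a real, complex or quaternionic
space of large dimension. No restriction is placed on the bundle. The
constants come from a classification: on these manifolds, every Yang--Mills
connection of low energy is associated to the universal connection by a
representation.
\end{abstract}
\maketitle

\section*{Introduction}

A Yang--Mills connection with sufficiently small curvature is flat. This gap
phenomenon takes its most natural form when the curvature is measured by the
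Yang--Mills functional itself. Let $\nabla$ be a smooth metric connection, with
curvature $F$, on a Euclidean vector bundle $E$ over a compact Riemannian
manifold $(M,g)$ of dimension $n$. We put $|A|^2=-\frac12\tr A^2$ on
$\lie{so}(E)$ and $|F|^2=\sum_{i<j}|F_{ij}|^2$, and we normalize the energy as
a mean value:
\begin{equation}
\En(\nabla)=\frac1{\vol M}\int_M|F|^2 .
\end{equation}
The optimal constant in the gap theorem is the infimum $\En_1(M)$ of the
energies of all nonflat Yang--Mills connections, on all bundles over $M$. The
problem considered here is to compute it when $n>4$.

The first gap theorems, due to J.-P.~Bourguignon, H.~B.~Lawson and J.~Simons
\cite{BLS,BL}, were pointwise: on the unit sphere, for instance, a Yang--Mills
connection is flat as soon as
\begin{equation}
|F|^2<\tfrac14\,n(n-1).
\end{equation}
In dimension four, gap theorems for the energy go back to Min-Oo \cite{MinOo},
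and M.~Gursky, C.~Kelleher and J.~Streets \cite{GKS} proved a sharp one. On
$S^4$, the least energy is that of the instanton on the tautological bundle of
$\HH P^1$:
\begin{equation}\label{four}
\int_{S^4}|F|^2\geq8\pi^2 .
\end{equation}
In higher dimensions, the Sobolev inequality leads to a gap for the $L^{n/2}$
norm of $F$, as in the work of C.~Gerhardt \cite{Gerhardt}; see also
P.~Feehan \cite{Feehan}. The energy is then supercritical. A gap for it was
obtained on spheres by H.~Nakajima \cite{Nakajima}, using the monotonicity
formula of P.~Price \cite{Price}, and a version for arbitrary compact manifolds
is given by A.~Dayaprema and A.~Waldron \cite{DW}. The constants in these last
two results are not explicit. We know of no irreducible simply connected
manifold of dimension greater than four for which $\En_1$ had been determined.

In this paper we determine it for the projective spaces and Grassmannians of
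large dimension, and so extend~\eqref{four}. With sectional curvatures between
$1$ and $4$, we show that
\begin{equation}\label{values}
\En_1(\C P^m)=4m\quad(m\geq25),\qquad
\En_1(\HH P^m)=48m\quad(m\geq75).
\end{equation}
Up to a trivial summand, the only connection of least energy is the standard
one on the tautological line bundle. In fact we find \emph{all} Yang--Mills
connections with $\En\leq n^2/25$ on these spaces: they are the connections
associated to the Hopf fibration. The order $n^2$ of this bound is optimal. For
Grassmannians we obtain similar results from a theorem valid on every compact
symmetric space with $\Ric=\mu g$ and $\mu>0$: a Yang--Mills connection such
that
\begin{equation}\label{general}
\En(\nabla)\leq\frac{\mu^2}{512\log^2(15n)}
\end{equation}
has parallel curvature. Our methods do not give the optimal constant for the
spheres, nor for the projective spaces omitted from~\eqref{values}.

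Section 1 sets out the two differential identities on which the proof rests.
Section 2 recalls the geometry of symmetric spaces and computes the energies of
the model connections. In section 3 we show that a pointwise bound on the
curvature forces it to be parallel, and we identify the resulting connections
on Grassmannians. In section 4 we derive such a bound from~\eqref{general},
which proves the main theorem and gives the constants for Grassmannians.
Section 5 removes the logarithm for projective spaces and
proves~\eqref{values}. The constants are collected in an appendix.

\section{Strategy}

We identify $\Lambda^2=\Lambda^2T^*M$ with $\lie{so}(TM)$, so that the
$e_i\wedge e_j$ with $i<j$ are orthonormal and $(e_i\wedge e_j)e_i=e_j$. The
curvature operator $\Rop$ of $M$ is normalized to be the identity on the unit
sphere, and $\Delta=\divg\mathrm{grad}$. Throughout the paper $M$ is connected,
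$\Ric=\mu g$ with $\mu>0$, and $f=|F|$.

For $A,A',A''$ in $\Lambda^2\otimes\lie{so}(E)$, define
\begin{equation*}
c(A,A',A'')=\sum_{i,j,l}\ip{[A_{ij},A'_{jl}],A''_{li}}.
\end{equation*}
On decomposable elements we have, with a fixed sign,
\begin{equation}\label{decomp}
c(\alpha\otimes X,\beta\otimes Y,\gamma\otimes Z)
=\pm\ip{[\alpha,\beta],\gamma}\,\ip{[X,Y],Z},
\end{equation}
so $c$ is a symmetric trilinear form. The curvature of a Yang--Mills connection
is closed and coclosed, and the Weitzenb\"ock formula \cite{BL} reads
\begin{equation}\label{weitz}
\ip{\nabla^*\nabla F+\W F,A}=\pm c(F,F,A)\quad\text{for all }A,
\qquad \W=2\mu-2\Rop .
\end{equation}
The signs depend on conventions and will play no role.

If $X$ is a skew endomorphism with eigenvalues $\pm ix_a$, then
$|X|^2=\sum x_a^2$, and the nonzero eigenvalues of $\ad X$ are among the
$i(\pm x_a\pm x_b)$ with $a\neq b$ and the $\pm ix_a$. Hence
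\begin{equation}\label{comm}
|[X,Y]|\leq\sqrt2\,|X|\,|Y|.
\end{equation}
The matrix $(|A_{ij}|)$ has Hilbert--Schmidt norm $\sqrt2\,|A|$, so it follows,
as in \cite{BL}, that
\begin{equation}\label{cubic}
|c(A,A',A'')|\leq4\,|A|\,|A'|\,|A''|.
\end{equation}
These constants depend neither on $n$ nor on the rank of $E$.

\begin{lemma}\label{kato}
Let $\nabla$ be a Yang--Mills connection, and let $h$ be a continuous function,
nonnegative on the zero set of $F$, such that
\begin{equation*}
|c(F,F,F)|-\ip{\W F,F}\leq fh .
\end{equation*}
Then $-\Delta f\leq h$ in the sense of distributions.
\end{lemma}
\begin{proof}
Put $f_\eta=(f^2+\eta^2)^{1/2}$. By~\eqref{weitz} and the Kato inequality
$|df_\eta|\leq|\nabla F|$, we have $-\Delta f_\eta\leq(f/f_\eta)h$. Now let
$\eta\to0$.
\end{proof}

The second identity concerns the symmetric tensor
$Q_{ij}=\sum_l\ip{F_{il},F_{jl}}$, which is nonnegative and has trace $2f^2$.
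For any connection, the Bianchi identity gives
\begin{equation}\label{stress}
(\divg Q)(X)=\tfrac12\,d(f^2)(X)-\ip{\delta^\nabla F,\iota_XF}.
\end{equation}
Suppose that the last term vanishes. Let $\Gamma_t$ be a positive solution of
the heat equation such that
\begin{equation}\label{hess}
\Hess\Gamma_t\geq-\frac{\Gamma_t}{2t}\,g .
\end{equation}
The divergence of $f^2\,\mathrm{grad}\,\Gamma_t-2Q(\mathrm{grad}\,\Gamma_t)$ is
$f^2\Delta\Gamma_t-2\ip{Q,\Hess\Gamma_t}$. Whenever the divergence theorem
applies, we therefore have
\begin{equation}\label{mono}
\frac d{dt}\int f^2\,\Gamma_t=2\int\ip{Q,\Hess\Gamma_t}
\geq-\frac2t\int f^2\,\Gamma_t ,
\end{equation}
so that $t^2\int f^2\,\Gamma_t$ is nondecreasing. This is the static case of
the monotonicity formula of R.~Hamilton \cite{HamMono}.

\medbreak
Together, Lemma~\ref{kato} and~\eqref{mono} bound $\sup f$ when the energy is
small. Such an estimate has no reason to be sharp. However, the tautological
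bundles have very little curvature compared with the base: on $\C P^m$ the
energy is $4m$, whereas $\mu^2=4(m+1)^2$. We can therefore reach a sharp result
in three steps.
\begin{enumerate}
\item Classify the Yang--Mills connections for which $\sup f$ is less than a
fixed fraction of $\mu$. They need not be flat, because $\W$ has small
eigenvalues.
\item Deduce this pointwise bound from a bound on $\En/\mu^2$ which
deteriorates slowly, or not at all, with the dimension.
\item Minimize the energy among the connections found in the first step.
\end{enumerate}

\section{Geometric background}\label{back}

From now on $M$ is a compact symmetric space, so that $\Rop$ is parallel and
nonnegative. Let $(\sigma_a)$ be an orthonormal basis of $\Lambda^2$ at a
point, with $\Rop\sigma_a=r_a\sigma_a$. The Weitzenb\"ock curvature terms on
$1$-forms and $2$-forms are given by the standard formulae
\begin{equation}\label{casimir}
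\sum_ar_a|\sigma_aX|^2=\mu|X|^2,\qquad
\sum_ar_a|[\sigma_a,\alpha]|^2=\ip{\W\alpha,\alpha}.
\end{equation}
In particular $\W\geq0$.

\begin{defn}
We denote by $\Lambda_0\subset\Lambda^2$ the sum of the eigenspaces of $\Rop$
with eigenvalue greater than $\frac34\mu$.
\end{defn}

This is a parallel subbundle, possibly zero. We have $\W\leq\frac12\mu$ on
$\Lambda_0$ and $\W\geq\frac12\mu$ on $\Lambda_0^\perp$. By the Ricci identity,
$\Rop$ commutes with $\ad\sigma$ for every $\sigma$ in its image. Hence
$\Lambda_0$ is a bundle of Lie subalgebras.

We now describe the examples. Let $\K$ be $\R$, $\C$ or $\HH$, let
$k=\dim_\R\K$, and let $G$ be $\mathrm{SO}(p)$, $\mathrm U(p)$ or
$\mathrm{Sp}(p)$ accordingly. We always assume that $p\geq2$ in the real case.
The Lie algebra $\lie g$ carries the norm induced from $\lie{so}(kp)$, namely
$|Z|^2=\frac k2\tr Z^*Z$. Let $V$ be the Stiefel manifold of orthonormal
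$p$-frames in $\K^{p+q}$, which is simply connected for $q\geq2$. The quotient
\begin{equation*}
\mathrm{Gr}_p(\K^{p+q})=V/G
\end{equation*}
is the Grassmannian of $p$-planes, \emph{oriented} in the real case. Its
tangent space is the space of $q\times p$ matrices over $\K$, and we use the
metric $\ip{X,Y}=\mathrm{Re}\tr X^*Y$. Then
\begin{equation*}
n=kpq,\qquad\mu=k(p+q+2)-4\geq kq .
\end{equation*}
For $p=1$, the Hopf map from the unit sphere is a Riemannian submersion.

The principal bundle $V$ has a canonical connection, the \emph{universal
connection} of \cite{NR}. Its curvature $\Omega(X,Y)=X^*Y-Y^*X$ is parallel.
For $Z\in\lie g$, let $Z^\flat$ be the $2$-form $\ip{XZ,Y}$. Then
$|Z^\flat|^2=q|Z|^2$, and the adjoint of $\Omega\colon\Lambda^2\to\lie g$ is
$Z\mapsto kZ^\flat$. Thus
\begin{equation}\label{omega}
\Omega\,\Omega^*=k^2q\,\mathrm{id}_{\lie g}.
\end{equation}
If $\Omega'$ is the corresponding curvature for the complementary $q$-planes,
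the classical formula for the curvature of a Grassmannian (see \cite{Wong}) is
$k\Rop=\Omega^*\Omega+\Omega'^*\Omega'$. The images of $\Omega^*$ and
$\Omega'^*$ are orthogonal, except that they share the K\"ahler form when
$\K=\C$. So $\Rop$ preserves $\lie g^\flat$, is at least $kq$ on it, and is at
most $kp$ on its orthogonal complement. Consequently
\begin{equation}\label{lzero}
\Lambda_0=\lie g^\flat\qquad\text{when }q>3p+3.
\end{equation}

Each orthogonal representation $\rho$ of $G$ yields an associated bundle and a
connection $\nabla^\rho$. Its curvature $d\rho\circ\Omega$ is parallel, so it is
a Yang--Mills connection. By~\eqref{omega},
\begin{equation}\label{energy}
\En(\nabla^\rho)=k^2q\,\|d\rho\|^2,
\end{equation}
where $\|d\rho\|$ is the Hilbert--Schmidt norm. We put
\begin{equation}\label{D}
D=\begin{cases}
\frac12p(p-1)&\text{if }\K=\R,\\
p&\text{if }\K=\C,\\
p(2p+1)&\text{if }\K=\HH.
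\end{cases}
\end{equation}

\begin{lemma}\label{index}
If $\rho$ is nontrivial, then $\|d\rho\|^2\geq D$. Equality holds for the
standard representation when $\K=\R$ or $\HH$, and for the determinant when
$\K=\C$. If $p=1$, then $\|d\rho\|^2$ is an integer multiple of $D$, and it
equals $D$ only when $\rho$ is the sum of $\K$ and a trivial representation.
\end{lemma}
\begin{proof}
If $\exp(2\pi Z)=1$, the eigenvalues of $d\rho(Z)$ come in pairs $\pm in_j$
with $n_j$ integers, and $|d\rho(Z)|^2=\sum n_j^2$. For $\K=\R$ this applies to
each element of the standard orthonormal basis of $\lie{so}(p)$. These elements
are conjugate up to sign, so none is in the kernel of $d\rho$, and
$\|d\rho\|^2\geq\dim G=D$.

Next let $\lie s$ be $\lie{sp}(p)$, or $\lie{su}(p)$ with $p\geq2$. As $\lie s$
is simple, $d\rho$ multiplies squared norms on it by a constant $\ell$. Take
$Z=\diag(i,0,\ldots,0)$ in the first case and $Z=\diag(i,-i,0,\ldots,0)$ in the
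second. Then $|Z|^2=2$, and $Z$ generates the maximal torus of a subgroup
$\mathrm{SU}(2)$. In a real representation of $\mathrm{SU}(2)$ the odd weights
have even multiplicity, so $\ell=\frac12\sum n_j^2$ is an integer.

For $\K=\HH$ this gives $\|d\rho\|^2=\ell D$. If $p=1$ and $\ell=1$, the nonzero
$n_j$ are $1,1$, so $\rho$ is $\HH$ plus a trivial representation. For $\K=\C$,
either $\rho$ is nontrivial on $\mathrm{SU}(p)$, and then
$\|d\rho\|^2\geq p^2-1>p$, or it is the sum of a trivial representation and of
powers $\det^{n_j}$, and then $\|d\rho\|^2=p\sum n_j^2$.
\end{proof}

\section{Connections with parallel curvature}

We write $F=\Phi+\Psi$, with $\Phi$ in $\Lambda_0\otimes\lie{so}(E)$ and $\Psi$
in $\Lambda_0^\perp\otimes\lie{so}(E)$. The operator $\W$ gives little control
over $\Phi$. On the other hand, the Yang--Mills equations are very rigid on
$\Lambda_0$. For quaternion-K\"ahler manifolds a rigidity of this kind is known
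from the work of Y.~Nagatomo \cite{Nagatomo}. We give a uniform argument, using
the conformal weight operator of \cite[\S1]{CGH}.

\begin{prop}\label{parallel}
A Yang--Mills connection with $\Psi=0$ has parallel curvature.
\end{prop}
\begin{proof}
On $T^*M\otimes\Lambda^2$ the conformal weight operator is
$B=-\sum_a\sigma_a\otimes\ad\sigma_a$. Let $\Theta=\nabla F$, and let
$\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by $e_i$.
The operator $\varepsilon_i\iota_j-\varepsilon_j\iota_i$ is the action of
$e_j\wedge e_i=\sum_a\ip{\sigma_ae_j,e_i}\sigma_a$ on forms. Hence
\begin{equation*}
0=|d^\nabla F|^2+|\delta^\nabla F|^2
=\sum_{i,j}\ip{(\iota_i\varepsilon_j+\varepsilon_i\iota_j)\Theta_j,\Theta_i}
=|\Theta|^2-\ip{B\Theta,\Theta}.
\end{equation*}
Since $\Lambda_0$ is parallel, $\Theta$ lies in
$T^*M\otimes\Lambda_0\otimes\lie{so}(E)$. Since $\Lambda_0$ is a subalgebra,
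$\ip{[\sigma,\alpha],\beta}=\ip{\sigma,[\alpha,\beta]}$ vanishes for
$\alpha,\beta\in\Lambda_0$ and $\sigma\in\Lambda_0^\perp$. So only the
$\sigma_a$ with $r_a>\frac34\mu$ contribute to $\ip{B\Theta,\Theta}$. Summing
over these and using~\eqref{casimir}, we obtain
\begin{equation*}
|\Theta|^4=\ip{B\Theta,\Theta}^2
\leq\sum_a|(\sigma_a\otimes1)\Theta|^2\,\sum_a|(1\otimes\ad\sigma_a)\Theta|^2
\leq\tfrac43\cdot\tfrac23\,|\Theta|^4 .
\end{equation*}
Therefore $\Theta=0$.
\end{proof}

We next give a criterion for the vanishing of $\Psi$. Let $b$ be a constant
such that
\begin{equation}\label{b}
|c(A_0,A,A)|\leq b\,|A_0|\,|A|^2
\end{equation}
for all $A_0\in\Lambda_0\otimes\lie{so}(E)$ and
$A\in\Lambda^2\otimes\lie{so}(E)$. By~\eqref{cubic}, $b=4$ is always allowed.
Note also that $c(\Phi,\Phi,\Psi)=0$, by~\eqref{decomp} and because $\Lambda_0$
is a subalgebra.

\begin{prop}\label{pointwise}
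Suppose that $\W\geq w$ on $\Lambda_0^\perp$. If a Yang--Mills connection
satisfies
\begin{equation*}
\sup_Mf<\frac w{\sqrt{16+4b^2}},
\end{equation*}
then $F$ is a parallel section of $\Lambda_0\otimes\lie{so}(E)$.
\end{prop}
\begin{proof}
We have $c(F,F,\Psi)=c(\Psi,\Psi,\Psi)+2c(\Phi,\Psi,\Psi)$. Taking $A=\Psi$
in~\eqref{weitz} and integrating gives
\begin{equation*}
\int_M|\nabla\Psi|^2+w|\Psi|^2\leq\int_M\bigl(4|\Psi|+2b|\Phi|\bigr)|\Psi|^2
\leq\sqrt{16+4b^2}\int_Mf\,|\Psi|^2 .
\end{equation*}
Thus $\Psi=0$, and Proposition~\ref{parallel} applies.
\end{proof}

It is classical that parallel curvature leads to homogeneity. We include a
proof of the statement that we need.

\begin{prop}\label{assoc}
Let $M=\mathrm{Gr}_p(\K^{p+q})$ with $q\geq2$. If the curvature of $(E,\nabla)$
is a parallel section of $\lie g^\flat\otimes\lie{so}(E)$, then $\nabla$ is
isomorphic to $\nabla^\rho$ for some orthogonal representation $\rho$ of $G$.
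\end{prop}
\begin{proof}
Pull $(E,\nabla)$ back to $V$. Let $\omega$ be the universal connection form,
so that $\Omega=d\omega+\omega\wedge\omega$. By~\eqref{omega}, there is a unique
section $\varrho$ of $\lie g^*\otimes\lie{so}(E)$ over $V$ with
$F=\varrho\circ\Omega$. It is parallel in horizontal directions, since $F$ and
$\Omega$ are parallel on $M$, and $\varrho_{vh}=\varrho_v\circ\Ad_h$ for
$h\in G$. Hence
\begin{equation*}
\nabla\bigl(\varrho(Z)\bigr)=\varrho([\omega,Z])\qquad\text{for }Z\in\lie g .
\end{equation*}
Applying $d^\nabla$ gives $[F,\varrho(Z)]=\varrho([\Omega,Z])$. As $\Omega$ is
onto, each $\varrho_v$ is a homomorphism of Lie algebras.

It follows that $\varrho$ is parallel for the metric connection
$\nabla'=\nabla-\varrho(\omega)$. The curvature of $\nabla'$ is
\begin{equation*}
\varrho(\Omega)-\varrho(d\omega+2\,\omega\wedge\omega)
+\varrho(\omega\wedge\omega)=0 .
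\end{equation*}
Since $V$ is simply connected, there is a trivialization over $V$ in which
$\varrho$ is constant and $\nabla=d+\varrho(\omega)$. On a fibre of $V\to M$,
$\omega$ is the Maurer--Cartan form and $\nabla$ has trivial holonomy. So
$\varrho$ is the derivative of a representation $\rho$ of the connected group
$G$. The natural action of $G$ on the pulled back bundle is parallel transport
along these fibres. This identifies $(E,\nabla)$ with the bundle and connection
associated to $\rho$.
\end{proof}

\section{The energy gap on symmetric spaces}

Let $P_t=e^{t\Delta}$ be the heat semigroup of $M$. We use two published
estimates.

The first is Hamilton's matrix Harnack inequality \cite{HamHarnack}: on a
compact manifold with parallel Ricci tensor and nonnegative sectional
curvature, every positive solution of the heat equation for $t>0$ satisfies
$\Hess\log\Gamma_t\geq-g/2t$. Thus the heat kernel of $M$
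satisfies~\eqref{hess}.

The second is the Harnack inequality of F.-Y.~Wang \cite{Wang} (see also
\cite[\S5.6]{BGL}): if $\Ric\geq g$, then for every bounded function $h$,
\begin{equation}\label{wang}
\bigl(P_th(x)\bigr)^2\leq P_t(h^2)(y)\,
\exp\Bigl(\frac{\mathrm{dist}(x,y)^2}{e^{2t}-1}\Bigr).
\end{equation}

\begin{lemma}\label{mix}
Suppose that $\mu=1$ and let $T=\log(15n)$. Then for every continuous $h\geq0$,
the function $P_Th$ is everywhere at most twice the mean value of $h$.
\end{lemma}
\begin{proof}
By Myers' theorem, $\mathrm{dist}(x,y)^2\leq\pi^2(n-1)$. For $t=T/2$ the
exponential factor in~\eqref{wang} is therefore at most $e^{\pi^2/15}<2$.
Averaging over $y$ shows that $P_{T/2}\colon L^2\to L^\infty$ has norm at most
$\sqrt2$, for the normalized measure. By duality the same is true of
$P_{T/2}\colon L^1\to L^2$, and we compose the two.
\end{proof}

\begin{maintheo}\label{main}
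Let $M$ be a compact symmetric space of dimension $n$ with $\Ric=\mu g$,
$\mu>0$. Let $\nabla$ be a Yang--Mills connection on a Euclidean vector bundle
$E$ over $M$, of any rank, such that
\begin{equation}\label{hyp}
\En(\nabla)\leq\frac{\mu^2}{512\log^2(15n)} .
\end{equation}
Then $F$ is a parallel section of $\Lambda_0\otimes\lie{so}(E)$.

Suppose moreover that $M=\mathrm{Gr}_p(\K^{p+q})$ and that
$q\geq512\,D\log^2(15n)$, with $D$ given by~\eqref{D}. Then $\nabla$ is
isomorphic to $\nabla^\rho$ for an orthogonal representation $\rho$ of $G$, and
\begin{equation}\label{least}
\En_1(M)=k^2qD .
\end{equation}
This value is attained by the tautological bundle if $\K=\R$ or $\HH$, and by
its determinant if $\K=\C$.
\end{maintheo}

For fixed $p$, the condition on $q$ holds as soon as $q$ is large enough.

\begin{proof}
For the first assertion we rescale the metric so that $\mu=1$. Let
$T=\log(15n)$, and let $x$ be a point where $f$ attains its maximum $S$.
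Lemma~\ref{mix} and~\eqref{hyp} give $P_T(f^2)(x)\leq(16T)^{-2}$.
By~\eqref{mono}, the function $t^2P_t(f^2)(x)$ is nondecreasing. Hence
\begin{equation*}
P_t(f^2)(x)\leq\min\bigl\{S^2,(16t)^{-2}\bigr\}\qquad\text{for }0<t\leq T .
\end{equation*}
As in the potential estimates of L.~Hedberg \cite{Hedberg}, we use the first
bound for small $t$ and the second for large $t$. The integral of the minimum
over $(0,\infty)$ is $S/8$.

Since $\W\geq0$, Lemma~\ref{kato} and~\eqref{cubic} give $-\Delta f\leq4f^2$.
Using also $(P_Tf)^2\leq P_T(f^2)$, we find that
\begin{equation*}
S\leq P_Tf(x)+4\int_0^TP_t(f^2)(x)\,dt\leq\frac1{16T}+\frac S2 .
\end{equation*}
As $T>3$, this gives $S<\frac1{24}<\frac1{2\sqrt{80}}$. We conclude by
Proposition~\ref{pointwise}, with $w=\frac12$ and $b=4$.

Now let $M$ be a Grassmannian as in the statement, with the metric of
section~\ref{back}. Since $D\geq p/2$, we have $q>3p+3$. So~\eqref{lzero} and
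Proposition~\ref{assoc} show that $\nabla$ is isomorphic to some $\nabla^\rho$.
Furthermore, $\mu\geq kq$ gives
\begin{equation*}
k^2qD\leq\frac{k^2q^2}{512\log^2(15n)}\leq\frac{\mu^2}{512\log^2(15n)} .
\end{equation*}
Every Yang--Mills connection of energy at most $k^2qD$ therefore
satisfies~\eqref{hyp}, and is one of the $\nabla^\rho$. Formula~\eqref{least}
now follows from~\eqref{energy} and Lemma~\ref{index}.
\end{proof}

\begin{remk}
The right hand side of~\eqref{hyp} cannot be replaced by $\mu^2$. On $S^n$ with
$n\geq3$ we have $\Lambda_0=0$, while the Levi-Civita connection is a nonflat
Yang--Mills connection of energy $\frac12n(n-1)\leq\mu^2$. We do not know
whether the logarithm can be removed in general.
\end{remk}

\section{The energy gap on projective spaces}

The logarithm in~\eqref{hyp} comes from the time which the heat kernel of $M$
takes to become nearly constant. On $M=\K P^m$, with $\K=\C$ or $\HH$, we avoid
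it by working on the Euclidean space $\K^{m+1}$.

\begin{thm}\label{proj}
Let $M$ be $\C P^m$ with $m\geq25$, or $\HH P^m$ with $m\geq75$, and let $n$ be
its real dimension. Every Yang--Mills connection over $M$ with
\begin{equation*}
\En(\nabla)\leq n^2/25
\end{equation*}
is associated to the Hopf connection by an orthogonal representation of
$\mathrm U(1)$ or $\mathrm{Sp}(1)$, respectively. Its energy is an integer
multiple of $4m$ in the complex case, and of $48m$ in the quaternionic case. In
particular
\begin{equation*}
\En_1(\C P^m)=4m,\qquad\En_1(\HH P^m)=48m ,
\end{equation*}
and a Yang--Mills connection has this energy if and only if it is isomorphic to
the sum of the standard connection on the tautological line bundle and a
trivial connection.
\end{thm}

We fix some notation for the proof. Let
\begin{equation*}
d=n+k,\qquad\lambda=2(d-4).
\end{equation*}
Let $\pi\colon\R^d\setminus\{0\}=\K^{m+1}\setminus\{0\}\to M$ be the
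projection, $r$ the distance to the origin, and $H_s$ the heat semigroup of
$\R^d$. Functions on $M$ are identified with their pullbacks by $\pi$. The Hopf
fibres are totally geodesic, so for a smooth function $h$ on $M$,
\begin{equation}\label{lift}
-\Delta_{\R^d}(r^{-2}h)=r^{-4}(\lambda-\Delta)h .
\end{equation}
As $d>4$, this holds in the sense of distributions across the origin. Since
$r^{-2}h$ tends to zero at infinity, it is the Newtonian potential of the right
hand side. Thus, for a unit vector $z$ and a smooth function $v$ on $M$,
\begin{equation}\label{resolvent}
\bigl((\lambda-\Delta)^{-1}v\bigr)(\pi z)=\int_0^\infty H_s(r^{-4}v)(z)\,ds .
\end{equation}

The pullback by $\pi$ of a Yang--Mills connection need not be Yang--Mills.
Nevertheless it satisfies the Euclidean monotonicity formula.

\begin{lemma}\label{cone}
For a Yang--Mills connection on $M$, and for all $z\in\R^d$ and $s>0$,
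\begin{equation*}
s^2H_s(r^{-4}f^2)(z)\leq\frac{\En(\nabla)}{4(d-2)(d-4)} .
\end{equation*}
\end{lemma}
\begin{proof}
The curvature $\widetilde F=\pi^*F$ has norm $r^{-2}f$. Call a form
\emph{horizontal} if it is annihilated by the vectors tangent to the fibres of
$\pi$. We claim that the horizontal part of $\delta^\nabla\widetilde F$ is zero.

The nonzero scalars act by homotheties, preserve the pulled back connection,
and are transitive on the fibres. So this horizontal part is $r^{-2}\pi^*a$ for
some $\lie{so}(E)$-valued $1$-form $a$ on $M$. Let $\chi(r)\geq0$ be smooth, not
identically zero, with compact support in $(0,\infty)$. Since
$\iota_{\partial_r}\widetilde F=0$, we have
\begin{equation*}
\int_{\R^d}\ip{\delta^\nabla\widetilde F,\chi\,\pi^*a}
=\int_{\R^d}\chi\,\ip{\widetilde F,\pi^*d^\nabla a} .
\end{equation*}
The left hand side is a positive multiple of $\int_M|a|^2$. The right hand side
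is a multiple of $\int_M\ip{F,d^\nabla a}$, which vanishes. This proves the
claim.

As $\iota_X\widetilde F$ is horizontal, the last term of~\eqref{stress} vanishes
for $\widetilde F$. The Gaussian kernel centred at $z$ satisfies~\eqref{hess}.
The vector field used to derive~\eqref{mono} is $O(r^{-4})$ near the origin, so
it contributes no boundary term, since $d>5$. Hence $s^2H_s(r^{-4}f^2)(z)$ is
nondecreasing in $s$. By homogeneity it equals $H_1(r^{-4}f^2)(z/\sqrt s)$, and
as $s\to\infty$ this tends to
\begin{equation*}
H_1(r^{-4}f^2)(0)=\En(\nabla)\,H_1(r^{-4})(0)
=\frac{\En(\nabla)}{4(d-2)(d-4)} .\qedhere
\end{equation*}
\end{proof}

To apply~\eqref{resolvent} we need an upper bound for $(\lambda-\Delta)f$. Here
$\mu=n+3k-4$, and $\Rop\leq k$ on $\Lambda_0^\perp$. Therefore
\begin{equation}\label{wbound}
\W\geq2(n+2k-4)\geq\lambda\qquad\text{on }\Lambda_0^\perp .
\end{equation}
No such bound holds on $\Lambda_0$, but the cubic terms involving $\Lambda_0$
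are small.

\begin{lemma}\label{sub}
Inequality~\eqref{b} holds with $b=4\sqrt{(k-1)/n}$. If
$\kappa=\sqrt{16+9b^2}$, then every Yang--Mills connection on $M$ satisfies
\begin{equation*}
(\lambda-\Delta)f\leq\kappa f^2+\frac{\lambda^2}{4(\kappa-b)}
\end{equation*}
in the sense of distributions.
\end{lemma}
\begin{proof}
By~\eqref{lzero}, $\Lambda_0$ has at each point an orthogonal basis of $k-1$
complex structures $J_a$. These satisfy $|J_a|^2=n/2$, and $\ad J_a$ has
operator norm at most $2$. If $A_0=\sum_aJ_a\otimes X_a$, then~\eqref{decomp}
and~\eqref{comm} give
\begin{equation*}
|c(A_0,A,A)|\leq\sum_a|\ip{(\ad J_a\otimes\ad X_a)A,A}|
\leq2\sqrt2\sum_a|X_a|\,|A|^2\leq b\,|A_0|\,|A|^2 .
\end{equation*}
This is~\eqref{b}. Since $c(\Phi,\Phi,\Psi)=0$, it follows that
\begin{equation*}
|c(F,F,F)|\leq4|\Psi|^3+3b|\Phi||\Psi|^2+b|\Phi|^3
\leq\kappa f|\Psi|^2+bf|\Phi|^2 .
\end{equation*}
By~\eqref{wbound} and $\W\geq0$, we have $\ip{\W F,F}\geq\lambda|\Psi|^2$.
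Substituting $|\Psi|^2=f^2-|\Phi|^2$, we obtain
\begin{align*}
|c(F,F,F)|-\ip{\W F,F}
&\leq(\kappa f-\lambda)f^2+|\Phi|^2\bigl(\lambda-(\kappa-b)f\bigr)\\
&\leq f\Bigl(\kappa f^2-\lambda f+\frac{\lambda^2}{4(\kappa-b)}\Bigr).
\end{align*}
In the last line we used $0\leq|\Phi|^2\leq f^2$ and maximized the quadratic
$f(\lambda-(\kappa-b)f)$. Lemma~\ref{kato} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
We may assume that $\nabla$ is not flat. Let $z$ be a unit vector above a point
where $f$ attains its maximum $S$. Put
\begin{equation*}
y=\frac{\kappa S}\lambda,\qquad
\gamma=\frac\kappa{4(\kappa-b)},\qquad
\theta^2=\frac{\kappa^2d\,\En(\nabla)}{4(d-2)(d-4)^2},\quad\theta>0 .
\end{equation*}
Our aim is to show that $y<1$.

We first check that
\begin{equation}\label{numer}
\theta+\sqrt\gamma<1 .
\end{equation}
In the complex case $n\geq50$ and in the quaternionic case $n\geq300$. In both
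cases $b^2\leq8/25$, so $b^2/\kappa^2\leq1/59$ and $\gamma<0.288$. The
hypothesis $\En(\nabla)\leq n^2/25$ gives
\begin{equation*}
\theta^2\leq\frac{4(n+9)(n+2)}{25(n-2)^2}\quad(\K=\C),\qquad
\theta^2\leq\frac{4(n+27)(n+4)}{25\,n(n+2)}\quad(\K=\HH).
\end{equation*}
These bounds decrease with $n$, and are less than $0.214$ at $n=50$ and $n=300$
respectively. Hence $\theta+\sqrt\gamma<0.4627+0.5367<1$.

The operator $(\lambda-\Delta)^{-1}$ preserves positivity, so Lemma~\ref{sub}
and~\eqref{resolvent} give
\begin{equation}\label{green}
S\leq\frac\lambda{4(\kappa-b)}+\kappa\int_0^\infty H_s(r^{-4}f^2)(z)\,ds .
\end{equation}
We split the integral at $s_0=\tau/2d$, where $\tau>0$ is to be chosen. For
$s\geq s_0$ we use Lemma~\ref{cone}. For $s\leq s_0$ we use $f\leq S$, together
with
\begin{equation*}
\lambda\int_0^{s_0}H_s(r^{-4})(z)\,ds=1-H_{s_0}(r^{-2})(z)
\leq1-\frac1{H_{s_0}(r^2)(z)}=\frac\tau{1+\tau} .
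\end{equation*}
The first equality here is~\eqref{lift} with $h=1$, and the inequality is
Jensen's. After multiplication by $\kappa/\lambda$, \eqref{green} becomes
\begin{equation*}
y\leq\gamma+\frac{\tau}{1+\tau}\,y^2+\frac{\theta^2}\tau .
\end{equation*}

Suppose that $y\geq1$, and take $\tau=\theta/(y-\theta)$. Then
$y\leq\gamma+2\theta y-\theta^2$. Since $\theta<\frac12$, it follows that
\begin{equation*}
1-2\theta\leq(1-2\theta)\,y\leq\gamma-\theta^2 .
\end{equation*}
This says that $(1-\theta)^2\leq\gamma$, contradicting~\eqref{numer}.

Thus $S<\lambda/\kappa\leq\lambda/\sqrt{16+4b^2}$. By~\eqref{wbound},
Proposition~\ref{pointwise} applies with $w=\lambda$, and
Proposition~\ref{assoc} then shows that $\nabla$ is isomorphic to some
$\nabla^\rho$.

Finally, the energy $k^2mD$ of the tautological line bundle is $4m=2n$ in the
complex case and $48m=12n$ in the quaternionic case. In the stated dimensions
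it is at most $n^2/25$. The remaining assertions therefore follow
from~\eqref{energy} and Lemma~\ref{index}.
\end{proof}

\begin{remk}
The bound $n^2/25$ is optimal up to a constant factor. The orthogonal
complement of the tautological line bundle has parallel curvature $\Omega'$,
which does not lie in $\Lambda_0\otimes\lie{so}(E)$. So it is Yang--Mills but is
not associated to the Hopf connection. By~\eqref{energy}, with $p$ and $q$
exchanged, its energy is $n^2$ on $\C P^m$ and $2n^2+4n$ on $\HH P^m$.
\end{remk}

\section*{Appendix: Explicit constants}

The table lists the values of $\En_1$ found above, for the metrics of
section~\ref{back}. We write $\mathcal T$ for the tautological bundle and
$L=512\log^2(15n)$, where $n$ is the real dimension. In the real case the
planes are oriented and $p\geq2$.

\medskip
\begin{small}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
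\hline
manifold & conditions & least energy & attained by\\
\hline
$\C P^m$ & $m\geq25$ & $4m$ & $\mathcal T$\\
\hline
$\HH P^m$ & $m\geq75$ & $48m$ & $\mathcal T$\\
\hline
$\mathrm{Gr}_p(\R^{p+q})$ & $q\geq\frac12p(p-1)L$ & $\frac12p(p-1)q$
& $\mathcal T$\\
\hline
$\mathrm{Gr}_p(\C^{p+q})$ & $q\geq pL$ & $4pq$ & $\det\mathcal T$\\
\hline
$\mathrm{Gr}_p(\HH^{p+q})$ & $q\geq p(2p+1)L$ & $16p(2p+1)q$ & $\mathcal T$\\
\hline
\end{tabular}
\end{center}
\end{small}
\medskip

Multiplying the first two lines by the volume, we obtain the sharp inequalities
\begin{equation*}
\int_{\C P^m}|F|^2\geq\frac{4\pi^m}{(m-1)!},\qquad
\int_{\HH P^m}|F|^2\geq\frac{48m\,\pi^{2m}}{(2m+1)!}
\end{equation*}
for nonflat Yang--Mills connections in these dimensions. For $m=1$ the second
expression is the instanton energy $8\pi^2$ of~\eqref{four}.

\end{document}
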